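\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}

\title{Unbounded stabilization for multisections of a fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Once a description of manifolds is known to be unique up to a list of moves, one can ask how complicated the description must become while the moves are carried out. For Heegaard splittings this is the stabilization problem. Reidemeister and Singer \cite{Rei,Sin} proved that two splittings of a closed orientable 3-manifold have a common stabilization, and Hass, Thompson and Thurston \cite{HTT} found genus $g$ splittings which need $g$ stabilizations. In the other direction, Rubinstein and Scharlemann \cite{RS} bounded the genus of a common stabilization linearly in the two genera when the manifold is non-Haken. A preprint of Johnson \cite{Joh} gives the bound $\frac32p+2q-1$ for arbitrary splittings of genera $p\ge q$. These bounds do not depend on the manifold.

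A closed orientable smooth 4-manifold can be encoded by a loop of handlebodies with a common boundary surface. Loops of length three are the trisections of Gay and Kirby \cite{GK}, and general loops are the multisections of Islambouli and Naylor \cite{IN}. Such loops also arise from loops of Morse functions \cite{Gay}, loops in the pants complex \cite{IK}, and loops in the cut complex \cite{KT}. Islambouli \cite{Isl} proved a uniqueness theorem for all of these descriptions: two multisections of the same 4-manifold are related by diffeomorphisms, expansions, contractions, and a move called the UPW move, which raises the genus by one.

That proof first converts both multisections into trisections, so the genus it uses grows with the number of sectors. The 3-dimensional results suggest that a more careful choice of moves might keep the genus below a bound depending only on the two initial genera. We show that no such bound exists. The following is restated as Theorem \ref{thm:main}.

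\begin{theorem*}
For all integers $G\ge 12$ and $m\ge 1$, there is a closed, connected, oriented, smooth 4-manifold with thin multisections $M_0,\dots,M_m$, all of genus $12$ and all with the same number of sectors, having the following property. Any sequence of UPW moves, stabilizations, expansions, their inverses, and diffeomorphisms which takes one of these multisections to another passes through a multisection of genus greater than $G$.
\end{theorem*}

In the other three descriptions, each genus-preserving move of \cite{Isl} either leaves the loop of handlebodies unchanged up to diffeomorphism, or is a commutation, which is a contraction followed by an expansion. We therefore obtain the following.

\begin{corollary*}
There is no function $f$ such that any two genus $g$ multisections of a 4-manifold are related through multisections of genus at most $f(g)$. The same is true for loops in the cut complex, loops in the pants complex, and generic loops of Morse functions.
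\end{corollary*}

The closest earlier obstruction in dimension four comes from Nielsen equivalence, which Islambouli \cite{IslN} used to find non-diffeomorphic trisections of the same genus. It cannot give a result of this kind, since two generating $k$-tuples of a group become Nielsen equivalent after adding $k$ trivial entries.

Our obstruction is 5-dimensional. The cusp tori of a hyperbolic 5-manifold $V$ together form a boundary. From them we build a genus $12$ multisection whose 4-manifold is, by a theorem of Kreck, stably diffeomorphic to one built without them. A sequence of moves between the two multisections would sweep out $V$ by a 3-parameter family of surfaces. If the genus stayed below $G$, the areas of these surfaces could be bounded in terms of $G$. This is impossible when $V$ contains a large enough ball.

The use of sweepouts of bounded area to obstruct stabilizations is due to Hass, Thompson and Thurston, and was given a simplicial form by Hass and Scott \cite{HS}. To hold the initial genus fixed, we must enlarge $V$ to a singular space with a 2-generator fundamental group. We therefore prove, in Proposition \ref{prop:contract}, a contractibility statement for surfaces of bounded area in locally CAT$(-1)$ spaces.

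The manifold in the theorem depends on $G$, its fundamental group is infinite, and we do not bound the number of sectors. In particular, we do not settle the corresponding question for trisections or for simply connected manifolds.

\section{Preliminary definitions and constructions}

\subsection{Multisections and their moves}

Manifolds are smooth and oriented, and $\Sigma_g$ is a closed surface of genus $g$. Homomorphisms between fundamental groups are considered up to conjugation.

Two handlebodies bounded by $\Sigma=\Sigma_g$ are \textbf{dual} if their union is $\#^kS^1\times S^2$ for some $k\ge0$. A \textbf{loop} is a cyclic sequence $L=(H_1,\dots,H_n)$ in which neighbours are dual. Attaching each $H_i\times I$ to $\Sigma\times D^2$, and filling the boundary components with 4-dimensional 1-handlebodies \cite{LP}, produces a closed 4-manifold $X(L)$. It is a union of \textbf{sectors} $X_i\cong\natural^{k_i}S^1\times B^3$ with $\partial X_i=H_i\cup H_{i+1}$. Such a decomposition is a \textbf{multisection} of genus $g$, and it is \textbf{thin} if every $k_i$ equals $g-1$.

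We use the following facts from \cite{IN}. The sector $X_i$ is obtained from $H_i\times I$ by attaching $g-k_i$ 2-handles, with the surface framing, along meridians of $H_{i+1}$ which are dual to meridians of $H_i$. The group $\pi_1X(L)$ is the quotient of $\pi_1\Sigma$ by the meridians of all the $H_i$. For a thin multisection, $\chi(X(L))=2-2g+n$.

We consider three moves.
\begin{itemize}
\item An \textbf{expansion} divides a sector into two sectors along a new handlebody bounded by $\Sigma$. Its inverse is a \textbf{contraction}. If every $k_i<g$, attaching the 2-handles one at a time expands the multisection to a thin one.
\item A \textbf{stabilization} is a connected sum with a genus one multisection of $S^4$.
\item A \textbf{UPW move} \cite{IN,Isl} starts from a Morse 2-function $X\to D^2$ for which the handlebodies are the preimages of rays from the center. One cusp is unsunk to a Lefschetz singularity, which is pushed inside its sector to the central region. It is then wrinkled into a fold circle with three cusps surrounding the new center. No sector receives more than one of the new cusps.
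\end{itemize}

\begin{definition}
Two multisections are \textbf{$G$-equivalent} if they are related by these moves, their inverses, and diffeomorphisms, through multisections of genus at most $G$. Diffeomorphisms may reverse orientations and may rotate or reverse the cyclic order of the sectors.
\end{definition}

\subsection{The complex of free quotients}

We first translate the moves into homotopies of a loop in a simplicial complex.

\begin{definition}
Let $\rho:\pi_1\Sigma\to\Gamma$ be a surjection. A \textbf{free quotient} is a free group $Q=\pi_1\Sigma/N$ with $N\subset\ker\rho$. We write $Q\to Q'$ when $N\subset N'$, and let $\cF(\Sigma,\rho)$ be the order complex of this poset.
\end{definition}

A multisection $M$ of $X$, together with a surjection $\theta:\pi_1X\to\Gamma$, determines a surjection $\rho:\pi_1\Sigma\to\Gamma$ and an edge loop
\[
\ell(M)=(\pi_1H_1\to\pi_1X_1\leftarrow\pi_1H_2\to\cdots\to\pi_1X_n\leftarrow\pi_1H_1)
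\]
in $\cF(\Sigma,\rho)$. A \textbf{pinch} is a degree one map $p:\Sigma'\to\Sigma$ which collapses a subsurface with one boundary component to a point. It induces a map $p^*:\cF(\Sigma,\rho)\to\cF(\Sigma',\rho p_*)$.

\begin{lemma}\label{lem:moves}
Suppose that $M'$ is obtained from $M$ by an expansion, a stabilization, or a UPW move. Then there is a pinch $p:\Sigma'\to\Sigma$, compatible with the maps to $\pi_1X$, such that $\ell(M')$ is homotopic to $p^*\ell(M)$.
\end{lemma}

\begin{proof}
In an expansion of $X_i$, the groups of the two new sectors and of the new handlebody all map onto $\pi_1X_i$. The loop therefore changes inside a cone. For a stabilization, let $p$ collapse the new torus. Each vertex of $\ell(M')$ maps onto the corresponding vertex of $p^*\ell(M)$, and this gives the homotopy.

Consider a UPW move on a cusp in $X_1$. Let $\Delta$ be a disk in the central region which contains the center and the Lefschetz value. The wrinkling takes place over $\Delta$, and the rays are unchanged outside $\Delta$. Let $W$ be the union of $X_1$ with the preimage of $\Delta$, so that $\pi_1W=\pi_1X_1$. Let $J$ be the arc of $\partial\Delta$ outside the first sector. The fibers over $J$ are identified with $\Sigma$.

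Call a path a \emph{route} if it starts at the new center, crosses the new fold circle once, at a fold point or at a cusp, and continues in $\Delta$ to $J$. Up to homotopy, the routes form an infinite line $P'$ in which fold routes and cusp routes alternate. Order it by arrows from fold routes to adjacent cusp routes.

Killing the vanishing cycle of a fold route gives a surjection $\pi_1\Sigma'\to\pi_1\Sigma*\Z$. The two vanishing cycles of a cusp route meet once, and killing both gives a surjection $\pi_1\Sigma'\to\pi_1\Sigma$ induced by a pinch. Given a route $v$ and a free quotient $Q$ of $\pi_1\Sigma$, kill in addition the kernel of $\pi_1\Sigma\to Q$. The result is a free quotient $Q^v$ of $\pi_1\Sigma'$, isomorphic to $Q*\Z$ or to $Q$. This construction is order preserving in both $Q$ and $v$. Moreover $(\pi_1X_1)^v\to\pi_1W$ for every $v$, with equality for cusp routes.

Let $P$ be the path obtained by cutting $\ell(M)$ open at $\pi_1X_1$. We obtain an order preserving map from $P\times P'$ to the free quotients of $\pi_1\Sigma'$ by sending $(Q,v)$ to $Q^v$ when $Q$ is interior to $P$, and to $\pi_1W$ when $Q$ is an endpoint.

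The groups of the new handlebodies, and of the new sectors other than the first, have the form $Q^v$. The new first sector lies in $W$, so its group maps onto $\pi_1W$. Hence $\ell(M')$ is homotopic to the image of a path in the strip $P\times P'$ joining its two sides. Both sides map to the vertex $\pi_1W$, so all such paths give homotopic loops. For a cusp route $v$ with pinch $p$, the path $P\times\{v\}$ gives $p^*\ell(M)$.
\end{proof}

If $M$ has genus $g\le G$, choose a pinch $\Sigma_G\to\Sigma_g$, and let $\rho_G(M,\theta)$ and $\ell_G(M)$ be the pullbacks of $\rho$ and $\ell(M)$. Up to homotopy, a composition of pinches is a pinch, and two pinches $\Sigma_G\to\Sigma_g$ differ by a diffeomorphism of $\Sigma_G$. Lemma \ref{lem:moves} therefore gives the following.

\begin{proposition}\label{prop:moves}
Let $M$ and $M'$ be $G$-equivalent multisections of $X$ and $X'$, and let $\theta:\pi_1X\to\Gamma$ be an isomorphism. Then there are an isomorphism $\theta':\pi_1X'\to\Gamma$ and a diffeomorphism of $\Sigma_G$ which carries $\rho_G(M,\theta)$ to $\rho_G(M',\theta')$, and carries $\ell_G(M)$ to a loop homotopic to $\ell_G(M')$ or to its reverse.
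\end{proposition}

\section{Families of surfaces of bounded area}

In this section and the next, $\Sigma=\Sigma_G$. We refer to \cite{BH} for the geometry of CAT$(\kappa)$ spaces.

\subsection{Decreasing area}

Let $A$ be a complete, locally compact, locally CAT$(-1)$ length space, and let $\rho:\pi_1\Sigma\to\pi_1A$ be a homomorphism. We assume that
\begin{equation}\tag{$*$}
\text{some compact subset of $A$ meets the image of every map inducing $\rho$.}
\end{equation}

\begin{definition}
A \textbf{short pair} $(f,h)$ consists of a continuous Riemannian metric $h$ on $\Sigma$ and a $\rho$-equivariant 1-Lipschitz map $f:(\widetilde\Sigma,h)\to\widetilde A$. Its \textbf{area} is the area of $h$. We write $\cP(A)$ for the space of short pairs, with the topology of uniform convergence, and $\cP_a(A)$ for the subspace of pairs of area less than $a$.
\end{definition}

We also regard $f$ as a map $\Sigma\to A$. Given short pairs $(f_0,h_0)$ and $(f_1,h_1)$, let $f_t$ be the geodesic homotopy. By convexity of the distance function and concavity of the square root, $(f_t,(1-t)h_0+th_1)$ is a short pair. Thus $\cP(A)$ is contractible. By iterating this interpolation, any finite set of short pairs spans a singular simplex in $\cP(A)$ on which the metric varies linearly.

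Area is not a convex function of the metric, so we control it through the energy
\[
E_h(h')=\frac12\int_\Sigma\tr_h(h')\,dA_h .
\]
This is linear in $h'$. It satisfies $\area(h')\le E_h(h')$, with equality when $h'=h$. The shortening argument in the next proof follows Petrunin and Stadler \cite{PS}.

\begin{lemma}\label{lem:improve}
For every short pair $(f,h)$ there is a short pair $(f',h')$ with
\[
E_h(h')<\tfrac34\area(h)+3\pi G .
\]
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$, and choose a piecewise Euclidean metric $h_1$ with $h\le h_1\le(1+\epsilon)h$. Subdivide each face using an equilateral lattice of mesh $\delta$, and triangulate the remaining strips along the edges. We obtain a triangulation whose triangles have diameter $O(\delta)$ and angles bounded below independently of $\delta$. Its non-equilateral triangles have total area $O(\delta)$.

Consider the equivariant maps of the 1-skeleton of $\widetilde\Sigma$ which send each edge to a geodesic no longer than that edge. Straightening $f$ gives one such map. By $(*)$ and the Arzel\`a--Ascoli theorem, applied in $A$, some such map $f'$ minimizes the sum of the lengths of the edges of $\Sigma$.

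We claim that the hyperbolic comparison triangles of the image triangles have total area at most $4\pi G$. Call a simplex \emph{collapsed} if all of its edges have image of length zero. In a triangle with exactly one collapsed edge, assign the angle $\pi/2$ to each end of that edge and $0$ to the third corner. In a collapsed triangle, assign $\pi/3$ to each corner. Use the hyperbolic comparison angles otherwise. Each comparison triangle then has area $\pi$ minus its angle sum. If $\vartheta_v$ is the total angle at the vertex $v$, the total area is therefore
\[
-2\pi\chi(\Sigma)+\sum_v(2\pi-\vartheta_v).
\]

Let $K$ be a component of the union of the collapsed simplices, possibly a single vertex. We may assume $K\ne\Sigma$. Let $\vartheta_K$ be the sum of the angles at those corners on $K$ where neither adjacent edge is collapsed. If $K$ has $e$ edges and $t$ triangles, then $2e-3t$ further triangles have an edge in $K$. It follows that
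\[
\sum_{v\in K}(2\pi-\vartheta_v)=2\pi\chi(K)-\vartheta_K .
\]
It suffices to show that this is not positive. If it were, then $K$ would be contractible and $\vartheta_K<2\pi$.

In that case a lift of $K$ maps to a point $y\in\widetilde A$. Alexandrov angles are at most comparison angles, so the edges leaving $K$, taken in cyclic order, give a closed polygon of length less than $2\pi$ in the space of directions at $y$. The completion of this space is CAT$(1)$. By Reshetnyak's majorization theorem \cite{Res}, the polygon lies in a ball of radius less than $\pi/2$. Hence some geodesic from $y$ makes an acute angle with all of these edges. Moving the images of the lifts of $K$ equivariantly a short way along this geodesic shortens all of these edges. This contradicts minimality and proves the claim.

By the majorization theorem again, each image triangle is filled by a 1-Lipschitz map from its \emph{Euclidean} comparison triangle. Precomposing with affine maps extends $f'$ to $\widetilde\Sigma$. Let $h_2$ be the pullback of the Euclidean metrics by these affine maps; it may be degenerate. For small $\delta$, the formulas of Heron and L'Huilier show that each Euclidean comparison triangle has at most twice the area of the hyperbolic one. Thus $\area(h_2)\le8\pi G$.

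Suppose that a Euclidean triangle has sides $b_1\le b_2\le b_3\le1$, area $S$, and largest angle $\gamma$. If $\gamma\ge\pi/2$, or if the triangle is degenerate, then $\sum b_i^2\le2$. Otherwise $b_1^2+b_2^2-b_3^2=4S\cot\gamma\le4S/\sqrt3$. In either case
\[
\tfrac13\sum b_i^2\le\tfrac23+\tfrac13\cdot\frac{S}{\sqrt3/4}.
\]
The left side is the energy density of the affine map from the unit equilateral triangle, and the last fraction is its Jacobian. After scaling, this applies to each equilateral triangle of our triangulation. On the other triangles the energy density is bounded independently of $\delta$, since no edge was lengthened. Summing, we obtain
\[
E_h(h_2)\le(1+\epsilon)E_{h_1}(h_2)\le(1+\epsilon)\left(\tfrac23(1+\epsilon)\area(h)+\tfrac83\pi G+O(\delta)\right).
\]
For small $\epsilon$ and $\delta$ this is less than $\frac34\area(h)+3\pi G$. Finally, $h_2$ is bounded and is continuous off the 1-skeleton. We may therefore choose a continuous Riemannian metric $h'\ge h_2$ which satisfies the same inequality.
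\end{proof}

\begin{proposition}\label{prop:contract}
Let $a>12\pi G$. Every compact family in $\cP(A)$ can be deformed into $\cP_a(A)$ in such a way that, for each $a'\ge a$, the members which start in $\cP_{a'}(A)$ remain there. In particular $\cP_a(A)$ is weakly contractible. If $A$ is a finite graph, the same holds for every $a>0$.
\end{proposition}

\begin{proof}
Let $(f_b,h_b)$ be the family. The pair which Lemma \ref{lem:improve} provides for one value of $b$ satisfies the inequality of the lemma for all nearby values. Choose a finite cover by such neighbourhoods, and use a partition of unity to interpolate among the corresponding pairs. By linearity of the energy, the resulting continuous family $(f_b',h_b')$ satisfies
\[
E_{h_b}(h_b')<\tfrac34\area(h_b)+3\pi G
\]
for every $b$. Interpolate from $(f_b,h_b)$ to $(f'_b,h'_b)$. At time $t$, the area is at most $(1-t)\area(h_b)+tE_{h_b}(h'_b)$. The function $x\mapsto\frac34x+3\pi G$ is a contraction with fixed point $12\pi G$, so finitely many repetitions give the required deformation. It follows that $\cP_a(A)\subset\cP(A)$ is a weak equivalence.

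A graph remains locally CAT$(-1)$ after any rescaling, which gives the last statement.
\end{proof}

\subsection{A waist inequality}

The next lemma is a case of the waist inequality of Almgren and Gromov \cite{Alm}, \cite[Appendix 1]{Gro}. We include the standard proof. Give $S^5$ the round metric and a base point $*$.

\begin{lemma}\label{lem:waist}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $(K,K_0)$ be a finite simplicial pair, and let $\phi:K\times\Sigma\to S^5$ be continuous and send $K_0\times\Sigma$ to $*$. Suppose that the maps $\phi(b,\cdot)$ are uniformly Lipschitz and have area less than $\epsilon_0$. Then $\phi_*(E\times[\Sigma])=0$ in $H_5(S^5,*)$ for every $E\in H_3(K,K_0)$.
\end{lemma}

\begin{proof}
Subdivide $K$ so that the maps at adjacent vertices are uniformly $\delta$-close. Replace $\phi$, up to homotopy, by the map which interpolates linearly between the vertex maps and projects radially to $S^5$. For a $k$-simplex $\sigma$, let $z(\sigma)$ be the integral current $\phi_\#(\sigma\times\Sigma)$. Its mass is less than $\epsilon_0$ if $k=0$, and is $O(\delta^k)$ if $k\ge1$. We take $\delta$ so small that all of these masses are less than $\epsilon_0$.

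By the isoperimetric inequality \cite{FF}, there is a constant $c$ such that an integral cycle in $S^5$ of dimension $2$, $3$ or $4$ and mass $\mu$ bounds an integral current of mass at most $c\mu$. For $k=0,1,2$ in turn, choose such fillings $w(\sigma)$ with
\[
\partial w(\sigma)=z(\sigma)-w(\partial\sigma).
\]
They vanish for $\sigma\subset K_0$. For a 3-simplex $\sigma$, the current $z(\sigma)-w(\partial\sigma)$ is an integral 5-cycle whose mass is at most an absolute constant times $\epsilon_0$. If $\epsilon_0$ is small, this cycle is zero. Representing $E$ by a simplicial chain, we conclude that $z(E)=w(\partial E)=0$.
\end{proof}

\section{An invariant of loops of bounded genus}

Fix $G\ge12$. Set $a=13\pi G$, and choose $R$ so that $(\pi/R)^2a<\epsilon_0$.

\subsection{A target with two generators}

A noncompact finite volume hyperbolic 5-manifold has an orientable finite cover in which every cusp cross-section is a 4-torus \cite[Proposition 3.1]{MRS}. By residual finiteness, a further finite cover $V$ contains an embedded closed ball $\overline B$ of radius $R$. We denote its interior by $B$.

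The genus of a multisection is at least the rank of its fundamental group, so we need to reduce the rank of $\pi_1V$. We attach pentagons, in the manner of Wise's version of the Rips construction \cite{Wis}.

\begin{lemma}\label{lem:target}
There is a complete, locally compact, locally CAT$(-1)$ space $Y$, obtained by attaching a finite 2-complex to $V$ away from $\overline B$, whose fundamental group $\Gamma$ is generated by two elements $y_1,y_2$.
\end{lemma}

\begin{proof}
Choose a point $o\notin\overline B$ and loops $x_1,\dots,x_d$ at $o$ which miss $\overline B$ and generate $\pi_1V$. For small $s$, we may take each $x_i$ to be a broken geodesic with all segments of length $s$. By a \emph{pentagon} we mean the regular hyperbolic pentagon of side $s$. Its angles are at least $\pi/2$ when $s$ is small.

For each $i$, build a disk $D_i$ from a chain of pentagons glued along sides. Use one pentagon along each segment of $x_i$, and insert two more around each break point. The boundary of $D_i$ consists of a copy of $x_i$ and a path of at least four other edges. The angle of $D_i$ at each break point of $x_i$ is at least $2\pi$, and the angle at every other boundary vertex is at least $\pi/2$.

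Attach loops $y_1,\dots,y_N$ of length $s$ at $o$. Attach $D_i$ along $x_iw_i$, where $w_i$ is a word of the required length of the form
\[
w_i=y_ky_{k+3}y_{k+6}\cdots .
\]
We let the first index in $w_{i+1}$ exceed the last index in $w_i$ by $4$, and take $N$ large enough for all of these words. For $1\le n\le N-2$, also attach a pentagon along
\[
y_n\,y_n\,y_{n+1}\,y_n\,y_{n+2}.
\]
This defines $Y$. The relations express each $y_{n+2}$, and then each $x_i$, in terms of $y_1$ and $y_2$.

Each point of $Y$ has a neighbourhood modelled on the hyperbolic cone over its link. Each link is a metric graph, or the round $S^4$ with a graph attached at finitely many points, and so is locally CAT$(1)$. By \cite[II.3.14 and II.4.16]{BH}, it suffices to show that no link has a closed geodesic of length less than $2\pi$. This is clear at points outside $V$.

A passage of some $x_i$ through a point of $V$ adds to $S^4$ either an arc of length $\pi$ with antipodal endpoints, or an arc of length at least $2\pi$. Such arcs create no short closed geodesics.

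At $o$ there is in addition a graph $\Lambda$, with edges of length at least $\pi/2$, coming from the corners adjacent to the $y_j$. It suffices to show that every cycle in $\Lambda$ has at least four edges after $S^4$ is collapsed to a vertex. A subword $y_iy_j$ of an attaching word gives an edge from the terminal end of $y_i$ to the initial end of $y_j$. The subwords which occur have $-2\le j-i\le3$, and none occurs twice. These edges therefore form a simple bipartite graph.

The collapsed vertex is joined once to the initial end of the first letter of each $w_i$, and once to the terminal end of its last letter. A triangle through this vertex would require a subword $y_iy_j$ in which $y_i$ is a last letter and $y_j$ is a first letter. For such letters $j-i\ge4$ or $j-i\le-3$, so there is no triangle.
\end{proof}

The space $Y$ is a classifying space for $\Gamma$, and $\Gamma$ is finitely presented. Choose disjoint closed horoball neighbourhoods $C_1,\dots,C_e$ of the ends of $V$ which miss $\overline B$ and the attached complex. We call these the \textbf{ends} of $Y$. They are locally convex, so each $\pi_1C_i\cong\Z^4$ injects into $\Gamma$. In particular the 2-generator group $\Gamma$ is not abelian. A map which is surjective on fundamental groups therefore cannot lie in an end, so $(*)$ holds for every surjection $\pi_1\Sigma\to\Gamma$.

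\begin{lemma}\label{lem:parabolic}
Every subgroup of $\Gamma$ isomorphic to $\Z^4$ is conjugate into some $\pi_1C_i$.
\end{lemma}

\begin{proof}
Let $\gamma\ne1$ lie in the subgroup. If $\gamma$ had an axis in $\widetilde Y$, this axis would be unique, and $\Z^4$ would act freely and properly on a line. So $\gamma$ has no axis, and a length-minimizing sequence of loops in its free homotopy class leaves every compact set. Hence $\gamma$ preserves a horoball $O$ covering an end.

The center of $O$ is the only fixed point of $\gamma$ at infinity, since two fixed points would span an axis. Any $\gamma'$ commuting with $\gamma$ therefore fixes this center. The horoballs $O$ and $\gamma'O$ then meet, and so are equal.
\end{proof}

\subsection{Intersecting with a ray}

Choose a properly embedded ray $\lambda\subset V\setminus B$ which leaves $\partial B$ orthogonally, misses the attached complex and $C_2,\dots,C_e$, and meets $C_1$ in a vertical ray. Set
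\[
Y^\circ=Y\setminus B,\qquad U=Y\setminus(\overline B\cup\lambda).
\]
Pushing out along $\lambda$ gives a locally bi-Lipschitz homeomorphism $U\to Y$ which is homotopic to the inclusion.

Let $\rho:\pi_1\Sigma\to\Gamma$ be a surjection. Let $\cP^U\subset\cP^\circ\subset\cP_a(Y)$ be the subspaces of pairs with image in $U$ and in $Y^\circ$, respectively. Suppose that $D$ is a singular 2-chain in $\cP^\circ$ with boundary in $\cP^U$. Then $D\times\Sigma$ defines a 4-chain in $Y^\circ$ whose boundary misses $\lambda$. We write $D\cdot\lambda\in\Z$ for its intersection number with $\lambda$.

\begin{lemma}\label{lem:welldef}
The number $D\cdot\lambda$ depends only on $[\partial D]\in H_1(\cP^U)$.
\end{lemma}

\begin{proof}
Chains in $\cP^U$ contribute nothing, so we must show that $D\cdot\lambda=0$ when $D$ is a cycle. By Proposition \ref{prop:contract}, we then have $D=\partial E$ for a 3-chain $E$ in $\cP_a(Y)$.

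Polar coordinates on $\overline B$ give a $(\pi/R)$-Lipschitz map $\kappa:(Y,Y^\circ)\to(S^5,*)$, which induces an isomorphism on $H_5$. For $(f,h)\in\cP_a(Y)$, the map $\kappa f$ has area at most $(\pi/R)^2a<\epsilon_0$. In a compact family these maps are uniformly Lipschitz. By Lemma \ref{lem:waist}, the class of $E\times\Sigma$ in $H_5(Y,Y^\circ)$ vanishes. Hence $D\times\Sigma$ is null-homologous in $Y^\circ$, and $D\cdot\lambda=0$.
\end{proof}

\begin{definition}
Let $I_\rho$ be the homomorphism from the kernel of $H_1(\cP^U)\to H_1(\cP^\circ)$ to $\Z$ given by $I_\rho[\partial D]=D\cdot\lambda$.
\end{definition}

\subsection{From free quotients to surfaces}

We next turn a loop of free quotients into a loop in $\cP^U$, using maps which factor through graphs. For each free quotient $Q$, choose a rose with fundamental group $Q$, and let $T_Q$ be its universal cover.

For a simplex $\sigma=(Q_0\to\cdots\to Q_k)$ of $\cF(\Sigma,\rho)$, let $\cQ(\sigma)$ be the space of diagrams of equivariant 1-Lipschitz maps
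\[
(\widetilde\Sigma,h)\xrightarrow{\,u\,}t_0T_{Q_0}\xrightarrow{\,q_1\,}\cdots\xrightarrow{\,q_k\,}t_kT_{Q_k}\xrightarrow{\,j\,}\widetilde U
\]
with $\area(h)<a$. Here $tT$ is the tree $T$ with edges of length $t$, and the numbers $t_i>0$ are part of the data. Composing maps gives face maps $\cQ(\sigma)\to\cQ(\tau)$ for $\tau\subset\sigma$. It also gives maps $\cQ(\sigma)\to\cP^U$, which commute with the face maps.

\begin{lemma}\label{lem:diagrams}
Each $\cQ(\sigma)$ is weakly contractible.
\end{lemma}

\begin{proof}
The pair $(u,t_0^{-2}h)$ is a short pair for the rose with unit edges, and the only condition on it is that its area be less than $t_0^{-2}a$. By the last statement of Proposition \ref{prop:contract}, dropping this condition does not change the weak homotopy type. It therefore suffices to contract any compact family of the remaining data $(t_i,q_i,j)$.

Contract the $q_i$ by geodesic homotopies in the trees. Contract $j$ by a geodesic homotopy in $\widetilde Y$, using the homeomorphism $U\cong Y$. The Lipschitz constants stay bounded during these homotopies. If we first multiply each $t_i$ by $c^{k-i+1}$, with $c$ increasing from $1$ to a large constant, then all the maps remain 1-Lipschitz. Once the maps are fixed, the admissible $(t_i)$ form a convex set.
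\end{proof}

It follows that the homotopy colimit of the $\cQ(\sigma)$ is weakly equivalent to $\cF(\Sigma,\rho)$. Its map to $\cP^U$ induces a homomorphism
\[
\Phi:H_1(\cF(\Sigma,\rho))\to H_1(\cP^U).
\]
Since the spaces $\cQ(\sigma)$ are also weakly contractible for chains with repeated terms, $\Phi$ does not depend on the choice of roses.

\begin{definition}
Let $M$ be a multisection of $X$ of genus at most $G$, let $\theta:\pi_1X\to\Gamma$ be a surjection, and let $\rho=\rho_G(M,\theta)$. We set
\[
I(M,\theta)=I_\rho\big(\Phi[\ell_G(M)]\big)
\]
whenever $\Phi[\ell_G(M)]$ lies in the domain of $I_\rho$.
\end{definition}

Both $\Phi$ and $I_\rho$ are natural, up to sign, under diffeomorphisms of $\Sigma$. In the situation of Proposition \ref{prop:moves}, we therefore have
\begin{equation}\label{eq:invariance}
I(M,\theta)=\pm I(M',\theta')
\end{equation}
as soon as either side is defined. We need one computation.

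\begin{lemma}\label{lem:torus}
Let $M$ be a multisection of $Z=T^4\#(S^1\times S^3)\#(S^1\times S^3)$ of genus at most $G$. Let $\theta:\pi_1Z=\Z^4*F_2\to\Gamma$ be a surjection which is injective on $\Z^4$. Then $I(M,\theta)$ is defined. If $\theta$ maps $\Z^4$ isomorphically onto $\pi_1C_i$, then $I(M,\theta)$ is $\pm1$ for $i=1$ and $0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:parabolic}, we may assume that $\theta(\Z^4)\subset\pi_1C_i$. Let $A$ be obtained by attaching two long circles to a point of $\partial C_i\setminus\lambda$. Then $A$ is locally CAT$(-1)$. The inclusion of $C_i$ extends to a 1-Lipschitz map $\iota:A\to Y^\circ$ which sends the circles into $U$, and for which $\theta$ factors as
\[
\Z^4*F_2\to\pi_1C_i*F_2=\pi_1A\xrightarrow{\ \iota_*\ }\Gamma .
\]
The resulting homomorphism $\pi_1\Sigma\to\pi_1A$ satisfies $(*)$, since every map inducing it meets the circles. It factors through every vertex of $\ell_G(M)$.

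The inclusion $A\setminus\lambda\subset A$ is an isomorphism on fundamental groups. We can therefore lift $\ell_G(M)$ to the homotopy colimit using only maps $j$ which are the composition of a 1-Lipschitz map into $A\setminus\lambda$ with $\iota$. Thus $\Phi[\ell_G(M)]$ is the image under $\iota$ of a loop in $\cP_a(A)$. By Proposition \ref{prop:contract}, this loop bounds a disk $D$ in $\cP_a(A)$. Since $\iota D$ lies in $\cP^\circ$, the invariant is defined. If $i\ne1$, then $\iota(A)$ misses $\lambda$ and the invariant is zero.

Suppose that $i=1$ and $\theta(\Z^4)=\pi_1C_1$. Over $\partial D$, the map $D\times\Sigma\to A$ factors through a 2-dimensional space $K$, namely the circle of roses associated to $\ell_G(M)$, and the image of $K$ misses $\lambda$.

The complement in $Z$ of a tubular neighbourhood of the multisection surface is a circle of handlebodies and sectors with the same groups, so it is homotopy equivalent to $K$. This equivalence and the pinch give a degree one map $(D\times\Sigma)\cup K\to Z$, compatible with the homomorphisms to $\pi_1A$. Since $A$ is aspherical, the fundamental class of $(D\times\Sigma)\cup K$ has the same image in $H_4(A)$ as $[Z]$. This image is the class of the torus $\partial C_1$, which meets $\lambda$ once.
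\end{proof}

\section{Stabilization and the main theorem}

We now construct the examples, keeping $G$, $Y$ and $\Gamma$ as above. Fix a genus $12$ handlebody $H$ with boundary $\Sigma_{12}$, and a basis $y_1,y_2,z_1,\dots,z_{10}$ of $\pi_1H$. Map $\pi_1H$ onto $\Gamma$ by sending $y_1,y_2$ to the generators of the same name and each $z_j$ to $1$. Let $\rho:\pi_1\Sigma_{12}\to\Gamma$ be the resulting surjection.

Call a loop \textbf{based} if it begins with $H$ and $\rho$ kills the meridians of all its handlebodies. A based loop $L$ determines a homotopy class of maps $X(L)\to Y$, and based loops can be concatenated.

\begin{lemma}\label{lem:additive}
For based loops $L$ and $L'$, we have $[X(LL')]=[X(L)]+[X(L')]$ in the oriented bordism group $\Omega_4(Y)$.
\end{lemma}

\begin{proof}
The manifold $X(LL')$ is obtained by removing a regular neighbourhood $H\times I$ of $H$ from each of $X(L)$ and $X(L')$, and gluing the complements. Attaching $(H\times I)\times I$ to $(X(L)\sqcup X(L'))\times I$ therefore gives a bordism between the two sides. The maps to $Y$ agree on $\pi_1H$, so they extend over this bordism.
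\end{proof}

We use two kinds of based loops.

\medskip
\noindent\textbf{Torus loops.} The 4-torus has a trisection of genus $10$ \cite{Koe}. Summing with two genus one trisections of $S^1\times S^3$ gives a genus $12$ trisection of $Z$. For each $i$, map $Z$ to $Y$ as follows. Identify $T^4$ with $\partial C_i$, oriented as a boundary component of the compact part of $V$, and send the generators of $F_2$ to $y_1$ and $y_2$.

The group of the first handlebody of the trisection has a basis in which two elements map to $y_1$ and $y_2$. These generate $\Gamma$, so Nielsen moves make the other ten basis elements map to $1$. Every automorphism of the fundamental group of a handlebody is induced by an orientation preserving diffeomorphism. We can thus identify this handlebody with $H$, compatibly with the maps to $\Gamma$. The trisection becomes a based loop $L_i$ with $[X(L_i)]=[\partial C_i]$ in $\Omega_4(Y)$. Since the tori $\partial C_i$ together bound the compact part of $V$,
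\begin{equation}\label{eq:bound}
[X(L_1)]+\dots+[X(L_e)]=0 .
\end{equation}

\noindent\textbf{Bigons.} Let $z\in\pi_1H$ be a primitive element which is trivial in $\Gamma$. Choose a cut system for $H$ dual to a basis beginning with $z$, and let $\mu$ be its first curve. Choose a simple closed curve $c$ which meets $\mu$ once and misses the other curves, so that $c$ represents $z$. Replacing $\mu$ by $c$ gives a handlebody $H'$, and we call the based loop $(H,H')$ a \textbf{bigon} on $z$.

The manifold $X(H,H')$ is $\#^{11}S^1\times S^3$, so it is zero in $\Omega_4(Y)$. The two sectors define the same free quotient, so the loop in $\cF$ is null-homotopic.

The first sector is a 2-handle attachment along $c$, and the second is its mirror image. Appending a bigon to a based loop $L$ therefore performs surgery on $X(L)$ along the circle $c$. Twisting $c$ once about $\mu$ changes the framing. In particular, if $z$ is trivial in $\pi_1X(L)$, a bigon on $z$ can be chosen to add either an $S^2\times S^2$ summand or an $S^2\widetilde\times S^2$ summand.

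\medskip
To identify the manifolds which we build, we use the following case of Kreck's stable classification.

\begin{theorem}[{\cite[Theorem C]{Kre}; see also \cite[Section 3.1]{KLPT}}]\label{thm:kreck}
Let $X$ and $X'$ be closed, connected, oriented 4-manifolds whose universal covers are not spin. Suppose that there are maps from $X$ and $X'$ to $B\Gamma$ which induce isomorphisms on fundamental groups and are equal in $\Omega_4(B\Gamma)$. Then $X\#^r(S^2\times S^2)\cong X'\#^{r'}(S^2\times S^2)$ for some $r,r'\ge0$.
\end{theorem}

\begin{theorem}\label{thm:main}
For all $G\ge12$ and $m\ge1$, there is a closed, connected, oriented 4-manifold with thin genus $12$ multisections $M_0,\dots,M_m$, all having the same number of sectors, no two of which are $G$-equivalent.
\end{theorem}

\begin{proof}
Choose a finite presentation $\Gamma=\langle y_1,y_2\mid r_1,\dots,r_b\rangle$. Concatenate bigons on the primitive elements
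\[
z_1,\dots,z_{10},\quad z_1r_1,\dots,z_1r_b .
\]
Append one more bigon on $z_1$ which adds an $S^2\widetilde\times S^2$ summand, and call the result $N$. For $0\le k\le m$, set
\[
N_k=N\,(L_1L_2\cdots L_e)^k .
\]

The meridians of $N$ normally generate $\ker\rho$, and all the other meridians lie in $\ker\rho$. Hence $X(N_k)\to Y$ induces an isomorphism $\theta_k$ on fundamental groups. The universal cover of $X(N_k)$ is not spin, because the twisted summand contains a sphere of odd self-intersection. By Lemma \ref{lem:additive} and \eqref{eq:bound}, every $X(N_k)$ is zero in $\Omega_4(Y)$.

Theorem \ref{thm:kreck} now shows that these manifolds are stably diffeomorphic. After appending to each $N_k$ a suitable number of bigons on $z_1$ which add $S^2\times S^2$ summands, they all become diffeomorphic to one manifold $X$. Let $M_k$ be a thin expansion of the resulting multisection of $X$. It has genus $12$ and $\chi(X)+22$ sectors.

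It remains to distinguish the $M_k$. Fix a pinch $\Sigma_G\to\Sigma_{12}$, and let $\alpha$ be any automorphism of $\Gamma$. Expansions and bigons do not change the homology class of the loop in $\cF$, so
\[
[\ell_G(M_k)]=k\big([\ell_G(L_1)]+\dots+[\ell_G(L_e)]\big).
\]
After composing with $\alpha$, each torus loop still satisfies the hypotheses of Lemma \ref{lem:torus}. Thus $I(M_k,\alpha\theta_k)$ is defined, and
\[
I(M_k,\alpha\theta_k)=k\,n(\alpha)
\]
for an integer $n(\alpha)$ which does not depend on $k$. The same lemma gives $n(\mathrm{id})=\pm1$.

Suppose that $M_k$ and $M_l$ are $G$-equivalent. Every isomorphism from the fundamental group to $\Gamma$ has the form $\alpha\theta_l$, so by \eqref{eq:invariance} there is an $\alpha$ with
\[
k=|I(M_k,\theta_k)|=|I(M_l,\alpha\theta_l)|=l\,|n(\alpha)| .
\]
Hence $k$ is a multiple of $l$. By symmetry $l$ is a multiple of $k$, and so $k=l$.
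\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} F. J. Almgren, \emph{The homotopy groups of the integral cycle groups}, Topology 1 (1962).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960).

\bibitem{Gay} D. Gay, \emph{Functions on surfaces and constructions of manifolds in dimensions three, four and five}, in Breadth in Contemporary Topology, Amer. Math. Soc., 2019.

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016).

\bibitem{Gro} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983).

\bibitem{HS} J. Hass and P. Scott, \emph{Simplicial energy and simplicial harmonic maps}, arXiv:1206.2574.

\bibitem{HTT} J. Hass, A. Thompson and W. Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. 13 (2009).

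\bibitem{IslN} G. Islambouli, \emph{Nielsen equivalence and trisections}, Geom. Dedicata 214 (2021).

\bibitem{Isl} G. Islambouli, \emph{Uniqueness of 4-manifolds described as sequences of 3-d handlebodies}, arXiv:2111.08924.

\bibitem{IK} G. Islambouli and M. Klug, \emph{Representing smooth 4-manifolds as loops in the pants complex}, Math. Res. Lett. 28 (2021).

\bibitem{IN} G. Islambouli and P. Naylor, \emph{Multisections of 4-manifolds}, arXiv:2010.03057.

\bibitem{Joh} J. Johnson, \emph{An upper bound on common stabilizations of Heegaard splittings}, preprint, 2011.

\bibitem{KLPT} D. Kasprowski, M. Land, M. Powell and P. Teichner, \emph{Stable classification of 4-manifolds with 3-manifold fundamental groups}, arXiv:1511.01172.

\bibitem{KT} R. Kirby and A. Thompson, \emph{A new invariant of 4-manifolds}, Proc. Natl. Acad. Sci. USA 115 (2018).

\bibitem{Koe} D. Koenig, \emph{Trisections of 3-manifold bundles over $S^1$}, arXiv:1710.04345.

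\bibitem{Kre} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972).

\bibitem{MRS} D. B. McReynolds, A. W. Reid and M. Stover, \emph{Collisions at infinity in hyperbolic manifolds}, arXiv:1202.5906.

\bibitem{PS} A. Petrunin and S. Stadler, \emph{Metric-minimizing surfaces revisited}, arXiv:1707.09635.

\bibitem{Rei} K. Reidemeister, \emph{Zur dreidimensionalen Topologie}, Abh. Math. Sem. Univ. Hamburg 9 (1933).

\bibitem{Res} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968).

\bibitem{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996).

\bibitem{Sin} J. Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933).

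\bibitem{Wis} D. T. Wise, \emph{Incoherent negatively curved groups}, Proc. Amer. Math. Soc. 126 (1998).

\end{thebibliography}

\end{document}
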